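\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem*{theoremA}{Theorem}
\newtheorem*{corollaryA}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ot}{\otimes}
\newcommand{\kos}{/\!\!/}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
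\newcommand{\sS}{\mathsf{S}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title[Support in super type $A$]{Support for pointed Hopf algebras of super type $A$ via the addition of quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cohomological support for finite-dimensional complex pointed Hopf algebras with abelian group of grouplikes whose Dynkin diagrams have components of type $A$, in the Cartan or the super sense. For all such algebras, at all roots of unity, we prove the centralized tensor product property of Negron and Pevtsova and we classify the thick tensor ideals. In particular the usual tensor product property holds for the small quantum supergroup $u_q(\mathfrak{gl}(m|n))$ and for its Borel subalgebras. These algebras are generally not integrable, and so have no hypersurface support. In its place we use the braided addition of quantum matrices to cut out the regular bimodule by cohomology classes.
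\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite-dimensional Hopf algebra over $k=\mathbb{C}$ with finitely generated cohomology. Each finite-dimensional representation $V$ has a support $\supp(V)$, which is a closed subset of the homogeneous spectrum $\sY_H$ of $\Ext^\ast_H(k,k)$. One says that $H$ has the \emph{tensor product property} if
\begin{equation}\label{eq:tpp}
\supp(V\ot W)=\supp(V)\cap\supp(W)
\end{equation}
for all $V$ and $W$. This can fail when $\rep(H)$ is not braided. Negron and Pevtsova \cite[\S10.4]{NP1} therefore proposed the \emph{centralized tensor product property}, which asks for \eqref{eq:tpp} only when $V$ lifts to the Drinfeld double $D(H)$.

In characteristic $0$, the main results of \cite{NP1} are the centralized property for bosonized quantum complete intersections, the full property for these algebras under a condition on the grouplikes, and the full property for the small quantum Borel in type $A$ at a parameter of odd order greater than the Coxeter number. The proofs rest on \emph{integrability}: the algebra is deformed to one of finite global dimension, and support is read off from hypersurfaces in the deformation. Integrability forces cohomology to be finite over its classes of degree $2$. This already fails for the Borel of $u_q(\mathfrak{gl}(2|1))$ (Example \ref{ex:nonint}).

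This paper gives a method which does not need integrability, and applies it to all of type $A$ in the classification of pointed Hopf algebras. Take a root of unity $q$ with $q^2\neq1$, and a sequence $a=(a_1,\dots,a_N)$ with $N\geq 2$ and $a_i\in\{q,-q^{-1}\}$. Let $A(a)$ be the generalized Dynkin diagram with vertices $1,\dots,N-1$ in a chain, and labels
\[
q_{ii}=a_ia_{i+1},\qquad q_{i,i+1}\,q_{i+1,i}=a_{i+1}^{-2}.
\]
Constant sequences give the diagrams of Cartan type $A$, and the other sequences give those of super type $A$ \cite{AA}. We call a Hopf algebra \emph{pointed of type $A$} if it is finite-dimensional and pointed, its grouplikes commute, and each connected component of the diagram of its infinitesimal braiding is some $A(a)$. The parameter $q$ may depend on the component. Nothing is assumed about the order of $q$, the choice of group, or the lifting.

\begin{theoremA}[\ref{thm:main}]
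Suppose that $H$ or $H^\ast$ is pointed of type $A$.
\begin{enumerate}
\item $H$ has the centralized tensor product property.
\item Thick two-sided ideals in $D^b(\rep H)$ correspond bijectively, via support, to specialization closed subsets of the image of $\sY_H\to\sY_{D(H)}$.
\item If $W\ot S\cong S\ot W$ for all modules $W$ and all simple modules $S$, then $H$ has the tensor product property, and $\sY_H\to\sY_{D(H)}$ is injective.
\end{enumerate}
\end{theoremA}

The tensor product property in (3) fails without some hypothesis (Example \ref{ex:fail}).

Our method is suggested by the following picture. Let $P=L\ltimes\operatorname{Mat}_N$ be the parabolic in $\operatorname{GL}_{2N}$ with Levi $L=\operatorname{GL}_N\times\operatorname{GL}_N$. Conjugating $L$ by the identity matrix in $\operatorname{Mat}_N$ gives a second Levi, which meets $L$ transversally in the diagonal $\operatorname{GL}_N$. A Levi is the degree $0$ part of a grading, and for that reason it is cut out by cohomology classes. So the diagonal should be cut out by cohomology classes as well. We encode this picture in the notion of an \emph{additive structure} on a quasitriangular Hopf algebra (Definition \ref{def:add}).

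\begin{theoremA}[\ref{thm:add}]
If a quasitriangular Hopf algebra admits an additive structure, then cohomological support classifies its thick ideals.
\end{theoremA}

\subsection{Applications}

Part (3) of the main theorem applies whenever $H$ is quasitriangular, and whenever $H$ is the bosonization of a Nichols algebra in a pointed braided fusion category.

\begin{corollaryA}[\ref{cor:super}]
Let $q\neq 1$ be of odd order. Cohomological support has the tensor product property, and classifies thick ideals, for $u_q(\mathfrak{gl}(m|n))$ and for the Borel subalgebra attached to any ordering of the even and odd indices.
\end{corollaryA}

The same holds for the quantum groups of super type $A$ at even order studied by Laugwitz and Sanmarco \cite{LS}. The quantum complete intersections and quantum Borels of \cite{NP1} are the cases in which the diagram has no edges, or is $A(q,\dots,q)$.

\subsection{Related works}

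Negron and Pevtsova classified thick ideals for their examples in \cite{NP2}. That paper treats the quantum Borel of Cartan type $A$ at all odd orders, and stresses the role of ideals generated by central objects. Quantum elementary abelian groups were treated earlier in \cite{PW}. Nakano, Vashaw and Yakimov \cite{NVY1}, building on \cite{BKN}, treat quantum Borels of all Cartan types at odd orders above the Coxeter number. Part (2) above should be compared with their general conjecture \cite[Conjecture E]{NVY2}. For support over the full small quantum group see \cite{NP3} and the recent paper \cite{Co}. The algebras treated in \cite{NP1,NP2,PW,NVY1,NP3,Co} are all integrable. We know of no earlier tensor product theorem for the non-integrable algebras of super type, and these are our main concern.

Several ingredients are borrowed. Finite generation of cohomology is due to Andruskiewitsch, Angiono, Pevtsova and Witherspoon \cite{AAPW}. The addition of quantum matrices is due to Majid \cite{Maj}. The passage from a tensor product theorem for infinite-dimensional objects to a classification of ideals goes back to Benson, Carlson and Rickard \cite{BCR}.

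Our argument is specific to type $A$. It does not reach the other Nichols algebras of diagonal type, for which see Conjecture \ref{conj}.

\subsection{A basic outline}

Section \ref{sect:bg} is background. Section \ref{sect:add} develops the theory of additive structures. In Section \ref{sect:gl} we construct one such structure for each diagram $A(a)$. Section \ref{sect:group} removes the dependence on the grouplikes, and Section \ref{sect:tpp} passes from $D(H)$ to $H$.

\section{Background on support}\label{sect:bg}

\subsection{Support and Koszul objects}

Let $H$ be a finite-dimensional Hopf algebra. Write $D^b(H)=D^b(\rep H)$ and $R_H=\Ext_H^{\rm ev}(k,k)$, and let $\sS$ be the sum of the simple modules. We say that $H$ has \emph{finitely generated cohomology} if $R_H$ is a finitely generated algebra and all $\Ext^\ast_H(V,W)$ are finite over it. This property passes to Hopf subalgebras and to tensor products. We assume it throughout this section.

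Let $\sY_H$ be the space of all homogeneous primes in $R_H$. Deleting the irrelevant ideal recovers the projective supports of \cite{NP1}, and corresponds to passing to the stable category. All localizations, completions and local rings below are meant in the graded sense.

The ring $R_H$ acts on $V\in D^b(H)$ via $V\ot-$, and $\supp(V)$ is the support of $\Ext^\ast_H(V,V)$, or equally that of $\Ext^\ast_H(\sS,V)$. The objects supported in a given closed set form a thick left ideal. For a sequence $\zeta$ of homogeneous classes we set
\[
V\kos\zeta=V\ot\cone(\zeta_1)\ot\cdots\ot\cone(\zeta_s).
\]
We also write $V\kos\fa$ when $\zeta$ generates the ideal $\fa$. A power of $\fa$ acts as zero on $V\kos\fa$, and
\begin{equation}\label{eq:kos}
\supp(V\kos\fa)=\supp(V)\cap Z(\fa).
\end{equation}
If $\supp(V)\subset Z(\fa)$, then $V$ is in the thick subcategory generated by $V\kos\fa$. See \cite[\S5]{BIK1} for such Koszul objects.

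We write $\langle V\rangle$ for the thick two-sided ideal generated by $V$.

\begin{definition}
A quasitriangular Hopf algebra $\su$ with finitely generated cohomology is \emph{classified by support} if $\supp(W)\subset\supp(V)$ implies $W\in\langle V\rangle$, for all $V$ and $W$ in $D^b(\su)$.
\end{definition}

\subsection{Infinite complexes}

Let $\su$ be quasitriangular, and let $\mathscr{K}$ be the homotopy category of all complexes of injective $\su$-modules. It is compactly generated, and injective resolutions identify $D^b(\su)$ with its compact objects \cite{Kr}. It is braided monoidal, and the unit $\one$ is a resolution of $k$.

For $\fp\in\sY_\su$ let $\kappa_\fp$ be the localization of $k\kos\fp$ at $\fp$, and let $\Gamma_\fp$ be the local cohomology of $\one$ at $\fp$. We use the following standard facts. They are usually stated for symmetric categories, but the symmetry serves only to reorder tensor factors.
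\begin{enumerate}
\item[(K1)] An object $M$ vanishes if and only if $M\ot\kappa_\fp=0$ for all $\fp$. For compact $V$, we have $V\ot\kappa_\fp\neq0$ if and only if $\fp\in\supp(V)$ \cite[\S\S5, 8]{BIK1}.
\item[(K2)] $\Gamma_\fp\ot\Gamma_\fp\cong\Gamma_\fp$, and $\Gamma_\fp$ and $\kappa_\fp$ generate the same localizing subcategory \cite{BIK1,BIK2}.
\item[(K3)] For compact $V$ there is a triangle $e_V\to\one\to f_V$ with $f_V\ot V=0$ and with $e_V$ in the localizing subcategory generated by $\langle V\rangle$. A compact object $W$ lies in $\langle V\rangle$ if and only if $f_V\ot W=0$ \cite{Ne,BCR}.
\end{enumerate}
By (K1) and (K3), $\su$ is classified by support as soon as
\begin{equation}\label{eq:crit}
f_V\ot\kappa_\fp=0\quad\text{for all compact $V$ and all }\fp\in\supp(V).
\end{equation}

The next lemma is a relative of Carlson's connectedness theorem \cite{Ca}. It is used only in Section \ref{sect:group}.

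\begin{lemma}\label{lem:conn}
Let $U$ and $U'$ be compact. Suppose that $k\kos\fp\in\langle U\oplus U'\rangle$, that $\fp\in\supp(U)$, and that $\fp\notin\supp(U\ot U')$. Then $f_U\ot\kappa_\fp=0$.
\end{lemma}

\begin{proof}
We first show that $\Gamma_\fp$ is indecomposable. Let $x_1,\dots,x_n$ generate $\fp$. Then $\Gamma_\fp$ is the localization at $\fp$ of $\Gamma_{x_1}\ot\cdots\ot\Gamma_{x_n}$, where $\Gamma_x$ is the homotopy colimit of the fibers $C_m$ of the maps $x^m:\one\to\Sigma^{m|x|}\one$. Hence
\[
\End^\ast(\Gamma_\fp)=\Hom^\ast(\Gamma_{x_1}\ot\cdots\ot\Gamma_{x_n},\one_\fp).
\]
For any $M$ put $Q=\Hom^\ast(M,\one_\fp)$. Then $\Hom^\ast(M\ot C_m,\one_\fp)$ is an extension of the $x^m$-torsion in $Q$ by $Q/x^mQ$. When $Q$ is Noetherian the torsion terms form a pro-zero tower, so the Milnor sequence identifies $\Hom^\ast(M\ot\Gamma_x,\one_\fp)$ with the $x$-adic completion of $Q$. This is again Noetherian, over the completed ring. By induction $\End^\ast(\Gamma_\fp)$ is the $\fp$-adic completion of $\Ext^\ast_\su(k,k)_\fp$. It is $\fp$-adically separated, and local modulo $\fp$, so it has no nontrivial idempotent of degree $0$.

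Now consider the map $(e_U\oplus e_{U'})\ot\Gamma_\fp\to\Gamma_\fp$. Since $U\ot U'\ot\Gamma_\fp=0$, it becomes invertible after tensoring with $U$ or with $U'$. So its cone is annihilated by $k\kos\fp$, hence by $\Gamma_\fp$, and hence is zero. The summand $e_U\ot\Gamma_\fp$ is nonzero because $U\ot\Gamma_\fp\neq0$. It is therefore all of $\Gamma_\fp$, and $f_U\ot\Gamma_\fp=0$. Now apply (K2).
\end{proof}

\section{Additive structures and the diagonal}\label{sect:add}

\subsection{The setup}

Let $(\su,\mathcal{R})$ be a finite-dimensional quasitriangular Hopf algebra. The category $\mathscr{E}$ of finite-dimensional $\su$-bimodules is the representation category of the Hopf algebra $\su^e=\su\ot\su^{op}$. Its product and braiding are given by
\[
h(m\ot m')g=h_1mg_1\ot h_2m'g_2,\qquad
\Psi(m\ot m')=\operatorname{flip}\big(\mathcal{R}(m\ot m')\mathcal{R}_{21}\big).
\]
Linear duality sends bimodules to bimodules. It preserves the product, with the order of the factors unchanged, and it preserves $\Psi$.

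\begin{definition}\label{def:add}
An \emph{additive structure} on $\su$ is a finite-dimensional connected graded Hopf algebra $\sn$ in $\mathscr{E}$, with a right action $\su\ot\sn\to\su$ on the regular bimodule, such that
\begin{enumerate}
\item[(a)] the action is a morphism in $\mathscr{E}$, and $\su$ is free over $\sn$;
\item[(b)] $\bar{\su}=\su\ot_\sn k$ is a direct sum of one-dimensional bimodules;
\item[(c)] the bosonization $\sP=\sn\rtimes\su^e$ has finitely generated cohomology.
\end{enumerate}
\end{definition}

By (c), $\su$ itself has finitely generated cohomology. A tensor product of additive structures is an additive structure on the tensor product. We fix an additive structure for the rest of this section.

A $\sP$-module is a left $\sn$-module in $\mathscr{E}$, so we have an exact functor
\[
\Phi:\rep(\sP)\to\mathscr{E},\qquad \Phi(X)=\su\ot_\sn X,
\]
with $\Phi(k)=\bar{\su}$. We identify bimodules with $\su\ot\su$-modules by $(h\ot g)\cdot m=gmS^{-1}(h)$. This gives restriction and induction functors $\res_\Delta$ and $\ind_\Delta$ along the coproduct $\Delta:\su\to\su\ot\su$. Both are exact. On a product in $\mathscr{E}$ we have
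\[
\Delta(h)\cdot(m\ot m')=h_3mS^{-1}(h_2)\ot h_4m'S^{-1}(h_1).
\]
So for any bimodule $Y$ the map $Y\to\su\ot Y$, $y\mapsto1\ot y$, commutes with the action of $\Delta(\su)$. Its image generates $\su\ot Y$ as a left module, and a dimension count gives
\begin{equation}\label{eq:ind}
\Phi(\sn\ot Y)=\su\ot Y\cong\ind_\Delta\res_\Delta Y.
\end{equation}
The same formula $x\mapsto 1\ot x$ defines a natural transformation $\iota:\res_\Delta\to\res_\Delta\Phi$ on $\rep(\sP)$.

\subsection{Cutting out the diagonal}

The Hopf algebra $\sP$ is graded, with $\sP_0=\su^e$. For graded modules, $\Ext^\ast_\sP(X,X')$ is the sum over $j$ of the groups of graded extensions of $X$ by $X'$ shifted up by $j$. We call $j$ the internal degree. The ring $R_\sP$ lives in internal degrees $\geq0$. Fix bihomogeneous generators $\zeta_1,\dots,\zeta_s$ for the ideal of classes of positive internal degree.

\begin{lemma}\label{lem:cut}
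\begin{enumerate}
\item $\Phi(k\kos\zeta)$ lies in the thick subcategory generated by the image of $\ind_\Delta$.
\item The map $\iota_k:k\to\res_\Delta\bar{\su}$ is split injective, and $\res_\Delta\Phi(\zeta_i)\circ\iota_k=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Place the simple $\sP$-modules in degree $0$. For a bounded complex $X$ of graded $\sP$-modules, let $J(X)$ be the set of internal degrees which occur in $\Ext^\ast_\sP(X,\sS)$. The set $J(k\kos\zeta)$ is finite, since the relevant $R_\sP$-module is finitely generated and is killed by a power of $(\zeta)$. By \eqref{eq:ind}, it suffices to show that any $X$ with $J(X)$ finite lies in the triangulated subcategory generated by modules of the form $\sn\ot Y$.

Suppose $X$ is not acyclic, and let $j$ be the least internal degree in its cohomology. We may replace $X$ by the quasi-isomorphic subcomplex $X_{\geq j}$. Let $X'$ be the cone of the action map $\sn\ot X_j\to X$. The cohomology of $X'$ lies in internal degrees $>j$, and hence so does $J(X')$. By adjunction $J(\sn\ot X_j)=\{j\}$. The long exact sequence now shows that $J(X)$ is the disjoint union of $J(X')$ and $\{j\}$. We conclude by induction on $|J(X)|$.

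(2) The image of $1$ generates the nonzero bimodule $\bar{\su}$, so $\iota_k\neq0$. It splits since $\res_\Delta\bar{\su}$ is semisimple. Each $\zeta_i$ has nonzero internal degree, so it restricts to zero over $\sP_0$. The last claim now follows from naturality of $\iota$.
\end{proof}

\subsection{A K\"unneth argument}

\begin{proposition}\label{prop:key}
Let $M$ and $M'$ be objects of $\mathscr{K}$, and suppose that $M\ot\kappa_\fp$ and $M'\ot\kappa_\fp$ are both nonzero for some $\fp\in\sY_\su$. Then $M\ot M'\neq0$.
\end{proposition}

\begin{proof}
Write $R=R_\su$. We may replace $M$ by $\sS\ot M\ot\kappa_\fp$, and likewise for $M'$. Then for every one-dimensional module $\gamma$, the $R$-modules $\Hom^\ast(\gamma,M)$ and $\Hom^\ast(\gamma,M')$ are $\fp$-local and are killed by a fixed power $\fp^r$. They are also nonzero, because $\sS^\ast\ot\gamma\cong\sS$ generates $\mathscr{K}$.

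Let $T=M\boxtimes M'$ be the external product. This is a complex of injective $\su\ot\su$-modules with $\res_\Delta T=M\ot M'$. Homotopy classes of maps into $T$ give a cohomological functor $\Hom^\ast(-,T)$ on $D^b(\su\ot\su)$. If $M\ot M'=0$ then this functor vanishes on the image of $\ind_\Delta$. By Lemma \ref{lem:cut}(1), it is therefore enough to find classes $y$ with
\begin{equation}\label{eq:goal}
\Hom^\ast\big(\Phi(k\kos\zeta)\kos y,\,T\big)\neq0.
\end{equation}
In this proof, Koszul objects and actions of cohomology on bimodules refer to the Hopf algebra $\su\ot\su$. In particular $B=R\ot R$ acts on $D^b(\su\ot\su)$. Let $\mu:B\to R$ be the multiplication, and let $\fd=\mu^{-1}(\fp)$.

\emph{Step 1: the classes $y$.} Choose homogeneous $x_1,\dots,x_d\in R$ which give a Noether normalization of $R/\fp$. Let $\bL$ be the graded field of fractions of $k[x_1,\dots,x_d]$, and put $y_i=x_i\ot1-1\ot x_i$. Write $\bar{\su}=\bigoplus_j\gamma_j\boxtimes\gamma_j'$ with $\gamma_j$ and $\gamma_j'$ one-dimensional. By the K\"unneth formula,
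\[
\Hom^\ast(\bar{\su},T)=\bigoplus_j\Hom^\ast(\gamma_j,M)\ot\Hom^\ast(\gamma_j',M').
\]
This module is free over $\bL\ot\bL$, so $y$ is a regular sequence on it. Thus, up to a shift,
\[
Q:=\Hom^\ast(\bar{\su}\kos y,T)=\bigoplus_jQ_j,\qquad Q_j=\Hom^\ast(\gamma_j,M)\ot_\bL\Hom^\ast(\gamma_j',M').
\]
Both factors of $Q_j$ surject onto a shift of the graded residue field $R_\fp/\fp R_\fp$. Hence so does $Q_j$, with $B$ acting on the target through $\mu$. It follows that $(Q_j)_\fd\neq0$ for every $j$.

The module $Q$ is killed by the ideal $I=(\fp^r\ot1,\,1\ot\fp^r,\,y)\subset\fd$. The ring $B/I$ is finite over $k[x_1,\dots,x_d]$, and $\fd$ lies over the zero ideal. So $\fd$ is minimal over $I$.

\emph{Step 2: the classes $\zeta$.} The algebra $\sE=\Ext^\ast_{\su\ot\su}(\bar{\su},\bar{\su})$ is finite over the central image of $B$, and $Q$ is a right $\sE$-module. Consider the algebra map
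\[
\tilde{B}=B[z_1,\dots,z_s]\to\sE,\qquad z_i\mapsto\Phi(\zeta_i),
\]
and the prime $\fm=(\fd,z_1,\dots,z_s)$ in $\tilde B$.

The algebra $\sE$ also acts on $\Ext^\ast_\su(k,\res_\Delta\bar{\su})$, by restriction. Since $\rep(\su)$ is braided, $B$ acts here through $\mu$. By Lemma \ref{lem:cut}(2), the annihilator of $\iota_k$ in $\tilde{B}$ is $(\ker\mu,z_1,\dots,z_s)$. So the kernel of $\tilde{B}\to\sE$ lies in $\fm$. Thus $\sE_\fm\neq0$, and $(\sE/I\sE)_\fm\neq0$ by Nakayama's lemma.

By Step 1 the algebra $\bar{\sE}=(\sE/I\sE)_\fd$ has finite length over $B_\fd$. The image of $\tilde{B}_\fd$ in it is therefore a finite product of Artinian local rings, and one factor corresponds to $\fm$. Let $\epsilon\neq0$ be the idempotent of that factor. Then $Q_\fm=Q_\fd\epsilon$, and this module is killed by a power of $\fm$.

We claim that $Q_\fm\neq0$. Let $\epsilon_j\in\sE$ be the projection onto $\gamma_j\boxtimes\gamma_j'$. The ring $\epsilon_j\sE\epsilon_j\cong\Ext^\ast_\su(k,k)^{\ot2}$ is the sum of $B$ and the nilpotent ideal generated by the odd classes. So each $\epsilon_j\bar{\sE}\epsilon_j$ is local. By the Krull--Schmidt theorem some $\epsilon_j\bar{\sE}$ is a summand of $\epsilon\bar{\sE}$, and for this $j$ we have $\epsilon_j\in\bar{\sE}\epsilon\bar{\sE}$. Since $Q_\fd\epsilon_j=(Q_j)_\fd$ is nonzero, so is $Q_\fd\epsilon$.

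\emph{Step 3: conclusion.} For $X\in D^b(\sP)$, the group $\Hom^\ast(\Phi(X)\kos y,T)$ is a $\tilde{B}$-module, naturally in $X$, where $z_i$ acts through $X\ot\zeta_i$. Let $G_i$ be its localization at $\fm$ when $X=k\kos(\zeta_1,\dots,\zeta_i)$. We have long exact sequences
\[
\cdots\to G_i\to G_{i-1}\overset{z_i}\longrightarrow G_{i-1}\to G_i\to\cdots.
\]
If $G_{i-1}$ is nonzero and is killed by a power of $\fm$, then $z_i$ is not invertible on it, and so $G_i$ has the same two properties. By Step 2 they hold for $G_0=Q_\fm$. Hence $G_s\neq0$, which gives \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:add}
A quasitriangular Hopf algebra which admits an additive structure is classified by support.
\end{theorem}

\begin{proof}
Let $\fp\in\supp(V)$. Then $V\ot\kappa_\fp\neq0$ while $f_V\ot V=0$. Proposition \ref{prop:key} gives $f_V\ot\kappa_\fp=0$, which is \eqref{eq:crit}.
\end{proof}

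\section{Quantum general linear supergroups}\label{sect:gl}

\subsection{Nichols algebras and their doubles}

We use the following results on pointed Hopf algebras.
\begin{enumerate}
\item[(P1)] A Nichols algebra with diagram $A(a)$ has dimension $\prod_{i<j}\ord(a_ia_j)$, and dimension is multiplicative over connected components \cite{AA}.
\item[(P2)] Let $H$ be pointed with abelian group $G$. Let $x_i$ be eigenvectors for conjugation by $G$, linearly independent modulo $kG$, with $\Delta(x_i)=x_i\ot1+g_i\ot x_i$. Let $\fB$ be the Nichols algebra of the braided vector space which they span. Then $\operatorname{gr}H$ contains $\fB\rtimes G$ \cite{AS}. So $\dim H\geq|G|\dim\fB$, and in case of equality the $x_i$ span the infinitesimal braiding.
\item[(P3)] A pointed Hopf algebra of type $A$ has finitely generated cohomology \cite[Theorem 1.2.1]{AAPW}.
\item[(P4)] A finite-dimensional pointed Hopf algebra with abelian group $G$ is a cocycle deformation of $\fB\rtimes G$, where $\fB$ is the Nichols algebra of its infinitesimal braiding \cite{An,AG}.
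\end{enumerate}

By a \emph{datum} we mean a finite abelian group $\Lambda$, a bicharacter $\chi$ on $\Lambda$, and elements $\alpha_1,\dots,\alpha_\theta\in\Lambda$, such that each component of the diagram of $q_{ij}=\chi(\alpha_i,\alpha_j)$ is some $A(a)$. Let $\operatorname{Vec}_\Lambda^\chi$ be the category of $\Lambda$-graded spaces with the braiding given by $\chi$. Let $\fB$ be the Nichols algebra in this category on generators $E_i$ of degree $\alpha_i$.

Yetter--Drinfeld modules over $\fB$ in $\operatorname{Vec}_\Lambda^\chi$ are the representations of a quasitriangular Hopf algebra $\su(\Lambda)$, the braided Drinfeld double (see e.g.\ \cite[\S3]{LS}). It is generated by the character group $\Lambda^\vee$ and by skew primitives $E_i$ and $F_i$ of weights $\pm\alpha_i$. It has a triangular decomposition, and dimension $|\Lambda|(\dim\fB)^2$. Its diagram is the disjoint union of the given diagram and its inverse, so $\su(\Lambda)$ is pointed of type $A$. The $R$-matrix has a leading term which acts on weight vectors by $\chi$. In each other term the first leg is, up to grouplikes, a nonempty product of the $F_i$, and the second leg is a nonempty product of the $E_i$.

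\subsection{A standard datum}

Fix $q$ and $a=(a_1,\dots,a_N)$. Put $\lambda=q-q^{-1}$, and note that $\lambda=a_i-a_i^{-1}$ for all $i$. Put $l=\ord(q^2)$ and $l_{ij}=\ord(a_ia_j)$. So $l_{ij}=l$ if $a_i=a_j$, and $l_{ij}=2$ otherwise. Choose $L\geq 1$ with all $a_i^L=1$, and write $L=el$.

Take $\Lambda=(\bZ/L)^N$ with basis $\varepsilon_i$, and
\[
\chi(\varepsilon_i,\varepsilon_j)=a_i^{\delta_{ij}},\qquad\alpha_i=\varepsilon_i-\varepsilon_{i+1}.
\]
This datum has diagram $A(a)$. For the rest of the section $\su=\su(\Lambda)$. With $K_\nu=\chi(\nu,-)\in\Lambda^\vee$ we have
\begin{gather*}
\Delta(E_i)=E_i\ot1+K_{\alpha_i}\ot E_i,\qquad\Delta(F_i)=F_i\ot K_{\alpha_i}^{-1}+1\ot F_i,\\
[E_i,F_j]=\delta_{ij}\lambda^{-1}(K_{\alpha_i}-K_{\alpha_i}^{-1}).
\end{gather*}
By (P1),
\[
\dim\su=e^Nd,\qquad\text{where }d=\prod_{1\leq i,j\leq N}l_{ij}.
\]

The vector representation $\bV$ has a basis $v_i$ of weights $\varepsilon_i$. The generators $E_i$ and $F_i$ act on it by the matrix units $e_{i,i+1}$ and $e_{i+1,i}$, so it is simple. Its braiding $c$ is given by $c(v_i\ot v_i)=a_iv_i\ot v_i$ and
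\[
c(v_j\ot v_i)=v_i\ot v_j,\qquad c(v_i\ot v_j)=v_j\ot v_i+\lambda\, v_i\ot v_j\qquad(i<j).
\]
Indeed, the shape of the $R$-matrix determines all but the coefficient $\lambda$, which is then forced by $\su$-linearity. We have $c^2=\lambda c+1$.

\subsection{Quantum matrices}

Let $A_1$ be the simple bimodule $\End(\bV)^\ast$, with its basis of matrix coefficients $t_{ij}$. Left and right multiplication by $c$ induce commuting operators $c_l$ and $c_r$ on $A_1\ot A_1=\End(\bV\ot\bV)^\ast$, and the braiding $\Psi$ on this space is $c_lc_r$. The algebra of quantum matrices \cite{FRT,Man} is
\[
A=T(A_1)/\big(\operatorname{im}(c_l-c_r)\big).
\]
It is a graded algebra in the category of $\su$-bimodules. Written out, the relations are $(a_i-a_j)t_{ij}^2=0$ and, for $i<p$ and $j<m$,
\begin{gather*}
t_{ij}t_{im}=a_it_{im}t_{ij},\qquad t_{ij}t_{pj}=a_jt_{pj}t_{ij},\\
t_{im}t_{pj}=t_{pj}t_{im},\qquad t_{ij}t_{pm}-t_{pm}t_{ij}=\lambda\, t_{im}t_{pj}.
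\end{gather*}
In particular $A$ is spanned by lexicographically ordered monomials.

The quadratic equation for $c$ gives $(1+c_lc_r)(c_l-c_r)=0$. This says that the relations are primitive in the braided Hopf algebra $T(A_1)$. So $A$ is a braided Hopf algebra in which the $t_{ij}$ are primitive. This is Majid's coaddition \cite{Maj}.

\begin{lemma}\label{lem:z}
Each element $z_{ij}=t_{ij}^l$ spans a sub-bimodule of $A$, is primitive, and satisfies $z_{ij}A=Az_{ij}$.
\end{lemma}

\begin{proof}
Write $t=t_{ij}$ and $z=z_{ij}$. We may assume $z\neq0$. Then $a_i=a_j$, and $a_ia_j$ has order $l$.

For the left action, the only $E_m$ and $F_m$ which do not kill $t$ are $E_{j-1}$ and $F_j$. They send $t$ to $t_{i,j-1}$ and $t_{i,j+1}$. The relations within the $i$-th row give
\[
E_{j-1}\cdot z=\sum_{s=0}^{l-1}(a_ia_j)^{-s}\,t_{i,j-1}t^{l-1}=0,\qquad
F_j\cdot z=\sum_{s=0}^{l-1}(a_ia_j)^{-s}\,t^{l-1}t_{i,j+1}=0.
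\]
For the right action, the relations within the $j$-th column produce the factor $\sum_s(a_ia_j)^s=0$ in the same way. Since $z$ is a weight vector on both sides, $kz$ is a sub-bimodule.

We have $\Psi(t\ot t)=a_ia_j\,t\ot t$, so $z$ is primitive by the quantum binomial theorem.

Finally, multiplication and its composite with $\Psi$ are two maps $kz\ot A_1\to A$ out of a simple bimodule. They agree on $z\ot t$ up to a nonzero scalar, so they agree everywhere up to that scalar. Hence $zA_1=A_1z$.
\end{proof}

So $\bar{A}=A/(z_{ij})_{i,j}$ is a connected graded Hopf algebra in $\mathscr{E}$. Counting ordered monomials gives $\dim\bar{A}\leq d$.

Since $c$ is $\su$-linear, taking matrix coefficients defines a map $\pi:A\to\su^\ast$ of bimodule algebras. By Lemma \ref{lem:z}, $\pi(z_{ij})$ is a character multiplied by its own value $\delta_{ij}$ at $1$. So $\pi(z_{ij})=0$ for $i\neq j$, while $\pi(z_{ii})$ is the character of weight $l\varepsilon_i$. These characters generate a group $C\cong(\bZ/e)^N$.

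\begin{lemma}\label{lem:dual}
The map $\pi$ is surjective. Its kernel is the ideal $J$ generated by the $z_{ij}$ for $i\neq j$ and the $z_{ii}^e-1$.
\end{lemma}

\begin{proof}
The image of $\pi$ is a sub-bialgebra of $\su^\ast$, and so is dual to a Hopf quotient $\su'$ of $\su$ which acts on $\bV$. On $\bV$ the group $\Lambda^\vee$ acts faithfully and diagonally, while the $E_i$ and $F_iK_{\alpha_i}$ act by nonzero multiples of distinct off-diagonal matrix units. By (P1) and (P2) we get $\dim\su'\geq\dim\su$, so $\pi$ is surjective. It kills $J$, and counting ordered monomials gives $\dim A/J\leq e^Nd=\dim\su$.
\end{proof}

\subsection{The additive structure}

\begin{theorem}\label{thm:gl}
For the standard datum, $\su$ admits an additive structure with $\sn=\bar{A}^\ast$.
\end{theorem}

\begin{proof}
The coaddition gives a map of bimodule algebras $A\to A\ot\bar{A}$ into the braided tensor product, and this map sends $z_{ij}$ to $z_{ij}\ot1$. By Lemma \ref{lem:dual} it descends to a coaction $\su^\ast\to\su^\ast\ot\bar{A}$ in $\mathscr{E}$. Its dual is a right action $\su\ot\sn\to\su$ in $\mathscr{E}$.

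\emph{Conditions (a) and (b).} Left multiplication by $C$ commutes with the coaction. So the comodule $\su^\ast$ is the direct sum of its $e^N$ isotypic components for $C$. Each component is a quotient of $A$ by a right ideal which contains the $z_{ij}$ for $i\neq j$, and contains $z_{ii}-b_i$ for some scalars $b_i$. Filter the component by degree in $A$. Since the $z_{ij}$ are normal, the associated graded comodule is a quotient of $\bar{A}$.

Now $\dim\su^\ast=e^Nd$ and $\dim\bar{A}\leq d$. Therefore $\dim\bar{A}=d$, and each of these graded comodules is $\bar{A}$ itself. The leading term of a coinvariant is coinvariant in $\bar{A}$, so it has degree $0$. Hence the coinvariants of $\su^\ast$ have dimension at most $e^N$, and they are exactly $kC$.

Dually, $\su\ot_\sn k=(kC)^\ast$ is a sum of $e^N$ one-dimensional bimodules. So $\su$ is generated by $e^N$ elements over the local algebra $\sn$. It is free because $\dim\su=e^N\dim\sn$.

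\emph{Condition (c).} The graded Hopf algebra $\sP=\sn\rtimes\su^e$ has its coradical in degree $0$. So it is pointed, with group $(\Lambda\oplus\Lambda)^\vee$. Give $\Lambda\oplus\Lambda$ the bicharacter $\chi\oplus\chi$. Say that a weight vector $x\in\sP$ has \emph{type} $(\beta,\pm)$ if $\Delta(x)=x\ot1+K_\beta\ot x$ and $x$ has weight $\pm\beta$.

In $\su$, the elements $E_i$ and $F_iK_{\alpha_i}$ have types $((\alpha_i,0),+)$ and $((\alpha_i,0),-)$. In $\su^{op}$ conjugation is reversed, so they have types $((0,\alpha_i),-)$ and $((0,\alpha_i),+)$.

Next consider $e_{NN}\in\End(\bV)=\sn_1$. We have $F_ie_{NN}=0=e_{NN}E_i$ for all $i$. By the shape of the $R$-matrix, $\Psi(e_{NN}\ot m)=K_{\varepsilon_N}mK_{\varepsilon_N}\ot e_{NN}$ for $m$ in any bimodule. Thus $e_{NN}$ has type $((\varepsilon_N,\varepsilon_N),+)$.

Since $\chi$ is symmetric, there are no edges between elements of opposite sign. The weights of the elements of sign $+$ are the consecutive differences in the sequence
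\[
(\varepsilon_1,0),\dots,(\varepsilon_N,0),(0,-\varepsilon_N),\dots,(0,-\varepsilon_1).
\]
Their diagram is therefore $A(a_1,\dots,a_N,a_N,\dots,a_1)$. The elements of sign $-$ give two copies of $A(a_1^{-1},\dots,a_N^{-1})$. With $b=\prod_{i<j}l_{ij}$, the lower bound in (P2) is
\[
L^{2N}\cdot db^2\cdot b^2=d\,(\dim\su)^2=\dim\sP.
\]
So $\sP$ is pointed of type $A$, and (P3) applies.
\end{proof}

\section{Changing grouplikes}\label{sect:group}

\begin{lemma}\label{lem:group}
Let $\Lambda'$ and $\Lambda$ be data, and let $\Lambda'\to\Lambda$ be a group map which preserves the bicharacters and the $\alpha_i$. Then $\su'=\su(\Lambda')$ is classified by support if and only if $\su=\su(\Lambda)$ is.
\end{lemma}

\begin{proof}
We may treat injections and surjections separately.

Suppose the map is injective. Then $\rep(\su)$ is graded by $\Lambda/\Lambda'$, with trivial component $\rep(\su')$. Any object $V=\bigoplus_gV_g$ of $D^b(\su)$ generates the same ideal as the object $\bigoplus_gV_g\ot V_g^\ast$ of $D^b(\su')$, and hence has the same support. Projecting onto the trivial component shows that, for $V$ and $W$ in $D^b(\su')$, the relation $W\in\langle V\rangle$ means the same thing in both categories. The claim follows.

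Suppose the map is surjective. Then $\su$ is a Hopf subalgebra of $\su'$, and $\su'$ is a crossed product of $\su$ with the finite group $\Pi=\Lambda'^\vee/\Lambda^\vee$. Conjugation by grouplikes gives tensor autoequivalences $W\mapsto{}^gW$ of $\rep(\su)$. Induction is adjoint to restriction on both sides, and
\[
\res\ind W=\bigoplus_{g\in\Pi}{}^gW,\qquad\ind(\res V\ot W)=V\ot\ind W.
\]
In particular $V$ is a summand of $\ind\res V=V\ot k\Pi$. We also have $R_{\su'}=R_\su^\Pi$, so the fibers of $\phi:\sY_\su\to\sY_{\su'}$ are the $\Pi$-orbits. By adjunction,
\begin{equation}\label{eq:suppind}
\supp(\ind W)=\phi(\supp W).
\end{equation}

Assume that $\su$ is classified by support. For $V$ in $D^b(\su')$ the set $\supp(\res V)$ is $\Pi$-stable, so by \eqref{eq:suppind} it equals $\phi^{-1}(\supp V)$. Hence $\supp(W)\subset\supp(V)$ implies $\res W\in\langle\res V\rangle$. Applying $\ind$ gives $W\in\langle V\rangle$.

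Assume conversely that $\su'$ is classified by support. We verify \eqref{eq:crit} for $V\in D^b(\su)$ and $\fp\in\supp(V)$. Choose a subset $\Sigma\subset\Pi$ containing $1$ which is maximal such that
\[
U=\bigotimes_{g\in\Sigma}{}^gV
\]
has $\fp$ in its support. If $g\Sigma=\Sigma$ then ${}^gU\cong U$. Otherwise $\fp\notin\supp(U\ot{}^gU)$, by maximality. Let $U'$ be the sum of the ${}^gU$ of the second kind.

By \eqref{eq:suppind} and our assumption, $\ind(k\kos\fp)\in\langle\ind U\rangle$. Restricting gives $k\kos\fp\in\langle U\oplus U'\rangle$. Lemma \ref{lem:conn} now shows that $\kappa_\fp\cong e_U\ot\kappa_\fp$. Since $U\in\langle V\rangle$ we have $f_V\ot e_U=0$, and so $f_V\ot\kappa_\fp=0$.
\end{proof}

\begin{theorem}\label{thm:datum}
For every datum $\Lambda$, the Hopf algebra $\su(\Lambda)$ is classified by support.
\end{theorem}

\begin{proof}
Let $\Lambda_1$ be the orthogonal sum of standard data for the components of the diagram of $\Lambda$. Then $\su(\Lambda_1)$ is a tensor product of algebras as in Theorem \ref{thm:gl}. It therefore has an additive structure, and it is classified by support by Theorem \ref{thm:add}.

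Choose $n\geq 1$ which annihilates both $\Lambda$ and $\Lambda_1$. The elements $\alpha_i$ define maps from $\Lambda_0=(\bZ/n)^\theta$ to each of these groups. Pulling back the bicharacters makes $\Lambda_0$ a datum in two ways. The two bicharacters have the same quadratic form, since this form is determined by the diagram. So the two braided categories of $\Lambda_0$-graded spaces are equivalent by a functor which is the identity on objects \cite[\S8.4]{EGNO}. This equivalence identifies the Nichols algebras and their categories of Yetter--Drinfeld modules. Now apply Lemma \ref{lem:group} to $\Lambda_0\to\Lambda_1$ and to $\Lambda_0\to\Lambda$.
\end{proof}

\section{The tensor product property}\label{sect:tpp}

\subsection{From the double to the Hopf algebra}

For a Hopf algebra $H$, let $\phi:\sY_H\to\sY_{D(H)}$ be the map induced by restriction.

\begin{theorem}\label{thm:main}
Suppose that $H$ or $H^\ast$ is pointed of type $A$.
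\begin{enumerate}
\item For $V$ in $D^b(D(H))$ and $W$ in $D^b(H)$,
\[
\supp(\res V\ot W)=\supp(\res V)\cap\supp(W).
\]
\item The assignment $\mathscr{I}\mapsto\bigcup_{W\in\mathscr{I}}\phi(\supp W)$ is a bijection from thick two-sided ideals in $D^b(H)$ to specialization closed subsets of $\phi(\sY_H)$.
\item If $W\ot S\cong S\ot W$ for all modules $W$ and all simple modules $S$, then $H$ has the tensor product property and $\phi$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
The tensor category $\rep D(H)$ is unchanged by duality and by cocycle deformation of $H$ \cite[\S2.1]{AAPW}. By (P4) it is thus the category of Yetter--Drinfeld modules over some $\fB\rtimes G$. These are the Yetter--Drinfeld modules over $\fB$ in the category of Yetter--Drinfeld modules over $G$ \cite{Be}. Hence $\rep D(H)\cong\rep\su(\Lambda)$ for a datum with $\Lambda=G\times G^\vee$. By Theorem \ref{thm:datum}, $D(H)$ is classified by support.

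Restriction from $D(H)$ to $H$ has an exact right adjoint $I$. By adjunction $H$ has finitely generated cohomology, and $R_H$ is finite over $R_{D(H)}$.

(1) Write $\supp(V)=Z(\fa)$, so that $\langle V\rangle=\langle k\kos\fa\rangle$. Then $\res V\ot W$ generates the same thick left ideal as $\res(k\kos\fa)\ot W\cong W\ot\res(k\kos\fa)$. By \eqref{eq:kos},
\[
\supp(\res V\ot W)=\phi^{-1}(\supp V)\cap\supp(W).
\]
Taking $W=k$ identifies $\phi^{-1}(\supp V)$ with $\supp(\res V)$.

(2) Put $\sigma(W)=\phi(\supp W)$. This is the support of $\Ext^\ast_H(W,W)$ over $R_{D(H)}$. Classes from $D(H)$ act in the same way from the left and from the right, so $W'\in\langle W\rangle$ implies $\sigma(W')\subset\sigma(W)$. Every closed subset $Z(\fa)$ of $\phi(\sY_H)$ occurs as $\sigma(\res(k\kos\fa))$. Since $\phi(\sY_H)$ is a Noetherian spectrum, it remains to show that $\sigma(W')\subset\sigma(W)$ implies $W'\in\langle W\rangle$.

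Write $\sigma(W)=Z(\fa)$ and put $V=I(W\ot W^\ast)$. Since $\Ext^\ast_{D(H)}(k,V)=\Ext^\ast_H(W,W)$, we have $Z(\fa)\subset\supp(V)$. Therefore $k\kos\fa\in\langle V\rangle$.

For any $X$, the restriction of $I(X)$ is $H\ot X$ with the action
\[
h\cdot(g\ot x)=h_1gS(h_3)\ot h_2x.
\]
A composition series for the bimodule $H$ filters this object with quotients of the form $S'\ot X\ot S''$, where $S'$ and $S''$ are simple. So $\res V\in\langle W\rangle$, and hence $\res(k\kos\fa)\in\langle W\rangle$. Finally $\fa$ acts nilpotently on $W'$, so $W'$ is in the thick subcategory generated by $W'\ot\res(k\kos\fa)$. Thus $W'\in\langle W\rangle$.

(3) Let $W$ be a module, write $\sigma(W)=Z(\fa)$, and put $X=\res(k\kos\fa)$. By (2) we have $\langle W\rangle=\langle X\rangle$. The thick left ideal generated by $X$ is two-sided because $X$ is central. The one generated by $W$ is two-sided by hypothesis. So these left ideals agree, and for any $W'$ part (1) gives
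\[
\supp(W\ot W')=\supp(X\ot W')=\supp(X)\cap\supp(W').
\]
At $W'=k$ we get $\supp(W)=\supp(X)=\phi^{-1}\phi(\supp W)$. This proves \eqref{eq:tpp}.

For $\fp\in\sY_H$, the complex $k\kos\fp$ agrees with a module up to perfect complexes, so $Z(\fp)$ is the support of a module. Hence $Z(\fp)$ is a union of fibers of $\phi$. Two primes in the same fiber thus contain one another, and $\phi$ is injective.
\end{proof}

\subsection{Quantum supergroups and their Borels}

\begin{corollary}\label{cor:super}
Let $\Lambda$ be a datum. For both $\su(\Lambda)$ and its Borel subalgebra $\fB\rtimes\Lambda^\vee$, cohomological support has the tensor product property and classifies thick two-sided ideals. This applies in particular to $u_q(\mathfrak{gl}(m|n))$ and its Borels, at any $q\neq1$ of odd order.
\end{corollary}

\begin{proof}
The first algebra is quasitriangular. For the second, the braiding on $\operatorname{Vec}^\chi_\Lambda$ moves the simples past every module \cite[Lemma 8.2]{NP1}. So Theorem \ref{thm:main}(3) applies to both.

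For the last statement let $l=\ord(q)$, and let $p_1,\dots,p_{m+n}\in\bZ/2$ be any sequence of parities with $n$ odd terms. Take $\Lambda=(\bZ/l)^{m+n}\oplus\bZ/2$, with
\[
\chi\big((\nu,s),(\nu',s')\big)=(-1)^{ss'}\prod_iq^{(-1)^{p_i}\nu_i\nu_i'},\qquad\alpha_i=(\varepsilon_i-\varepsilon_{i+1},\,p_i+p_{i+1}).
\]
This datum has diagram $A(a)$, where $a_i=q$ for even $p_i$ and $a_i=-q^{-1}$ for odd $p_i$. Modules over $\su(\Lambda)$ and $\fB\rtimes\Lambda^\vee$ are the supermodules over $u_q(\mathfrak{gl}(m|n))$ and over the corresponding Borel.
\end{proof}

\begin{example}[Failure of integrability]\label{ex:nonint}
Suppose that a datum has a component $A(a)$ with $N\geq3$ and $a$ non-constant. Then $q^4\neq1$. There is a vertex $i$ with $q_{ii}=-1$, and a neighbor $j$ with $(q_{ij}q_{ji})^2=q^{\pm4}$. So $2\alpha_i\neq0$.

The Hopf subalgebra $k[E_i]/(E_i^2)\rtimes\Lambda^\vee$ then has infinite-dimensional cohomology which vanishes in degree $2$. This cohomology is finite over that of either algebra in Corollary \ref{cor:super}. So for neither algebra is the cohomology finite over the subalgebra generated in degree $2$. By \cite[Theorem 4.8]{NP1}, neither algebra is integrable.
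\end{example}

\begin{example}[Failure of the full tensor product property]\label{ex:fail}
Let $H=\wedge(x,y)\rtimes G$, where $G=\langle g,h\rangle\cong(\bZ/2)^2$ and both $g$ and $h$ negate $x$ and $y$. Take $\Delta(x)=x\ot1+g\ot x$ and $\Delta(y)=y\ot1+h\ot y$. Then $H$ is pointed of type $A$, and $\operatorname{Proj}R_H=\mathbb{P}^1$.

Let $S$ be the character with $g\mapsto1$ and $h\mapsto-1$. The module $S\ot W\ot S$ has the same support as $W\ot S$, and it is the twist of $W$ by the automorphism $y\mapsto-y$. So if $W$ is supported at $[1:1]$, then $W\ot S$ is supported at $[1:-1]$, and \eqref{eq:tpp} fails.
\end{example}

\subsection{A conjecture in general type}

The statement one would like to have is the following, in line with the expectations of \cite{NP1,NVY2}.

\begin{conjecture}\label{conj}
Theorem \ref{thm:main} holds for every finite-dimensional complex pointed Hopf algebra with abelian group of grouplikes.
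\end{conjecture}

We have not proved this. Apart from finite generation, the proofs of Lemma \ref{lem:group} and Theorem \ref{thm:main} do not depend on the type. It would therefore suffice to show, for each diagram, that one braided double with that diagram is classified by support. Our construction of an additive structure uses the quadratic equation for the braiding on $\bV$, and we have no substitute for it outside of type $A$.

\end{document}
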